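\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Nonlinear Instability of Mimetic Massive Gravity:\\ Singularities from Arbitrarily Small Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mimetic massive gravity is regarded as a way out of the instabilities that affect other extensions of mimetic gravity. Its Minkowski vacuum is linearly stable and carries a graviton of mass $m$ together with a mimetic mode of frequency $m/2$. Whether this stability survives the interactions has remained open. We show that it does not. We first prove, without any symmetry assumption, that the nonlinear theory has a well-posed initial value problem near the vacuum. We then construct smooth initial data, arbitrarily close to those of Minkowski space with any number of derivatives, for which the Ricci scalar diverges in finite proper time along a timelike geodesic. The cause is a parametric resonance between the graviton and the mimetic mode, which we follow in the exact field equations up to the formation of a caustic. The result holds for the original action of Chamseddine and Mukhanov. It also holds for every analytic, Lorentz-invariant completion of their mass term, except possibly when one cubic coupling takes one particular value.
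\end{abstract}

\section{Introduction}

General Relativity (GR) describes gravity by a massless field of spin two, and its flat vacuum is stable against small localized disturbances \cite{CK}. The dark sector gives good reasons to modify the theory, but every modification must be tested for instabilities brought in by its new degrees of freedom. Mimetic gravity \cite{mimetic} adds a scalar field with a gradient of unit norm, which behaves as dust. Like dust, it forms caustics. Terms of the form $f(\Box\phi)$ give the field a sound speed, at the price of a ghost or a gradient instability \cite{Ijjas,Firouzjahi}.

The recent review \cite{review} presents ghost-free mimetic massive gravity as one resolution of the stability problem. In this theory, due to Chamseddine and Mukhanov \cite{CM1,CM2}, the mimetic field is one of four scalars that give the graviton a mass $m$. Around flat space there are five graviton polarizations, and the mimetic density $\lambda$ obeys
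\begin{equation}
\ddot\lambda+\tfrac14m^2\lambda=0 .
\label{linear}
\end{equation}
The mass term thus supplies a restoring force, and small density perturbations oscillate instead of growing.

Much less is known beyond linear order. Strong coupling scales were estimated in \cite{CM2}, where it was also argued that the negative quadratic energy of $\lambda$ is harmless. The Hamiltonian analysis of \cite{MS} is carried out for the quadratic action. Solomon, Vardanyan and Akrami \cite{SVA} found linear instabilities for $m^2<0$ and on cosmological backgrounds far from the vacuum. They also asked whether nonlinear couplings of $\lambda$ destabilize the vacuum itself when $m^2>0$, and left the question open.

In this paper we answer that question. We prove that the full theory is locally well posed near the vacuum, and that \emph{arbitrarily small smooth perturbations of Minkowski space develop a curvature singularity in finite time}. To our knowledge, both results are new. Unlike the instabilities of \cite{Ijjas,Firouzjahi,SVA}, this one affects a linearly stable background and is followed to its end in the nonlinear equations. The mechanism can be read from (\ref{linear}). At every wavelength, the mimetic frequency is exactly half that of a graviton at rest, so a homogeneous graviton oscillation drives short mimetic waves at parametric resonance.

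Two of our tools come from other settings. The use of the Weyl tensor as an unknown, in a frame moving with the matter, follows Friedrich's treatment of fluids \cite{Friedrich}. The reduction of wave breaking to a linear equation along the flow is familiar from cold plasmas \cite{Dawson}, where Rozanova and Chizhonkov combined it with Floquet theory \cite{RC}. In our case that equation is coupled to a quasilinear wave, which has to be controlled while the density diverges.

The paper is organized as follows. Section \ref{sec2} introduces the theory, and Section \ref{sec3} treats its initial value problem. Section \ref{sec4} derives the exact equations in plane symmetry. The resonance is computed in Section \ref{sec5}, and the formation of the singularity is proved in Section \ref{sec6}. We conclude in Section \ref{sec7}.

\section{Mimetic Massive Gravity in Unitary Gauge}
\label{sec2}

We use the conventions of \cite{CM2}, with signature $(+,-,-,-)$ and $8\pi G=1$. The action is
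\begin{equation}
I=\int d^4x\sqrt{-g}\left(-\tfrac12R+W+\lambda\left(g^{\mu\nu}\partial_\mu\phi^0\partial_\nu\phi^0-1\right)\right).
\label{action}
\end{equation}
The potential $W$ is built from $\bar h^{AB}=g^{\mu\nu}\partial_\mu\phi^A\partial_\nu\phi^B-\eta^{AB}$. Square brackets will denote traces taken with $\eta_{AB}$. We allow any function of these traces that is real analytic near $\bar h=0$ and has the expansion
\begin{equation}
W=\frac{m^2}{8}\left(\tfrac12[\bar h]^2-[\bar h^2]+c\,[\bar h^3]+c_1[\bar h][\bar h^2]+c_2[\bar h]^3+O(\bar h^4)\right),\qquad m^2>0 .
\label{potential}
\end{equation}
The original theory keeps only the first two terms, so it has $c=0$. We rescale the coordinates and the $\phi^A$ so that $m=2$.

With $u_\mu=\partial_\mu\phi^0$, the field equations are $u^\mu u_\mu=1$ and
\begin{equation}
G_{\mu\nu}=2\lambda u_\mu u_\nu+T_{\mu\nu},\qquad
\nabla_\mu\left(\frac{\partial W}{\partial(\partial_\mu\phi^A)}+2\lambda\,\delta_A^0u^\mu\right)=0 .
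\label{field}
\end{equation}
Here $T_{\mu\nu}$, the stress tensor of $W$, is an algebraic function of $g$ and $\partial\phi$. When $\partial_\mu\phi^A$ is invertible, the second equation follows from the first by the Bianchi identity.

In unitary gauge, $\phi^A=x^A$, the mimetic constraint sets the lapse to one,
\begin{equation*}
ds^2=dt^2-\gamma_{ij}(dx^i+N^idt)(dx^j+N^jdt),
\end{equation*}
so that $\bar h^{00}=0$, $\bar h^{0i}=-N^i$ and $\bar h^{ij}=\delta^{ij}-\gamma^{ij}+N^iN^j$. We write $y=(\gamma_{ij}-\delta_{ij},N^i)$ for the deviation from the vacuum. The $uu$ component of the Einstein equations merely defines $\lambda$. The other components follow from
\begin{equation}
\mathcal L=\sqrt\gamma\left(\tfrac12\left(K_{ij}K^{ij}-K^2+{}^{(3)}\!R\right)+W(y)\right),\qquad
K_{ij}=\tfrac12\left(\dot\gamma_{ij}-N_{i|j}-N_{j|i}\right).
\label{ADM}
\end{equation}
Varying the shift gives
\begin{equation}
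\frac{\partial W}{\partial N^i}=K_{|i}-K^j{}_{i|j}.
\label{shift}
\end{equation}
The left side is $2N^i+O(y^2)$. In a small ball $|y|<\delta_0$, this equation therefore determines $N^i$ analytically in terms of $\gamma$, $K$ and their first spatial derivatives. The remaining equations express $\partial_t(\gamma,K)$ analytically through $(\gamma,K)$ and their spatial derivatives. We call a smooth pair $(\gamma,K)$ \emph{admissible} if (\ref{shift}) has a solution with $\sup|y|<\delta_0$. Unless stated otherwise, space is a rectangular torus.

\section{Is the Initial Value Problem Well Posed?}
\label{sec3}

Well-posedness is a delicate matter in massive gravity; see \cite{KW} for the minimal dRGT model. Here the difficulty is that the three fields $\phi^I$, $I=1,2,3$, obey wave equations sourced by $K_{ij}$, while $K_{ij}$ is only transported along the mimetic flow. A direct energy estimate loses a derivative. We remove the loss by an algebraic change of variables.

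\subsection{A Symmetric Hyperbolic System}

Consider the orthonormal frame $D_0=u=\partial_t-N^i\partial_i$, $D_a=(\gamma^{-1/2})_a^i\partial_i$. In this subsection tensor components refer to this frame, and $a,b,d,e$ are spatial indices. Since $u$ is geodesic, the only nonzero components of $\nabla\nabla\phi^0$ are $-K_{ab}$. The $\phi^I$ equations take the form
\begin{equation}
M^{\mu\nu}_{IJ}(y)\,\nabla_\mu\nabla_\nu\phi^J+F_I=0 ,
\label{solid}
\end{equation}
where $F_I$ is linear in $K_{ab}$ with coefficients depending on $y$. The matrix $M$ is the Hessian of $W$ with respect to $\partial_\mu\phi^I$, symmetrized in $\mu\nu$. It is therefore also symmetric in $IJ$.

For $\phi^A=x^A+\chi^A$ in flat space, the quadratic part of $W$ is
\begin{equation*}
(\partial_A\chi^A)^2-\partial_A\chi_B\,\partial^B\chi^A-\partial_A\chi_B\,\partial^A\chi^B .
\end{equation*}
The first two terms cancel in the symmetrized Hessian, so $M^{\mu\nu}_{IJ}(0)=2\eta^{\mu\nu}\delta_{IJ}$. For small $\delta_0$, the $3\times3$ matrix $M^{00}$ and the $9\times9$ matrix $-M^{ab}$ are thus positive definite. We can then define $\Sigma^J_{bd}$ by $M^{ab}_{IJ}\Sigma^J_{bd}=\delta^a_dF_I$, and set
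\begin{equation*}
X^I_d=\nabla_0\nabla_d\phi^I,\qquad Y^I_{bd}=\nabla_b\nabla_d\phi^I+\Sigma^I_{bd},\qquad
U=(y,K,\lambda,E,B,X,Y).
\end{equation*}
Here $E$ and $B$ are the electric and magnetic parts of the Weyl tensor.

We write $\simeq$ for equality up to an analytic function of $U$. All components of $\nabla\nabla\phi^A$ are such functions, with $\nabla_0\nabla_0\phi^I$ given by (\ref{solid}). In unitary gauge these Hessians are minus the Christoffel symbols. Hence $\partial_\mu y\simeq0$, and the connection coefficients of the frame are $\simeq0$. By the Einstein equations, so is the Riemann tensor. The Riccati equation for the geodesic flow and the $\phi^0$ equation now give
\begin{equation}
D_0y\simeq0,\qquad D_0K_{ab}\simeq0,\qquad D_0\lambda\simeq0 .
\label{block1}
\end{equation}

The symmetric trace-free parts of the Bianchi identities give
\begin{equation}
D_0E_{ab}-\epsilon_{de(a}D_{|d|}B_{b)e}\simeq0,\qquad
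D_0B_{ab}+\epsilon_{de(a}D_{|d|}E_{b)e}\simeq0 .
\label{block2}
\end{equation}
Indeed, $\nabla T\simeq0$, and derivatives of $\lambda$ enter the Cotton tensor only through $D_{[\rho}\lambda\,(u_{\sigma]}u_\nu-\frac13g_{\sigma]\nu})$. The relevant projections are proportional to $\delta_{ab}D_0\lambda$ and $\epsilon_{abd}D_d\lambda$, which have no symmetric trace-free part.

Finally, we apply $D_d$ to (\ref{solid}). Commuting covariant derivatives produces only curvature terms. Moreover $D_dF\simeq M^{ab}D_a\Sigma_{bd}$, and $D_0\Sigma\simeq0$ by (\ref{block1}). Suppressing the indices $I,J$, we obtain
\begin{equation}
\begin{aligned}
M^{00}D_0X_d+2M^{0a}D_aX_d+M^{ab}D_aY_{bd}&\simeq0,\\
-M^{ab}D_0Y_{bd}+M^{ab}D_bX_d&\simeq0 .
\end{aligned}
\label{block3}
\end{equation}
The gradient of $K$ has disappeared. Equations (\ref{block1})--(\ref{block3}) form a system
\begin{equation}
\mathcal A^\mu(y)\,\partial_\mu U=\mathcal F(U)
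\label{SH}
\end{equation}
with analytic coefficients, symmetric matrices $\mathcal A^\mu$, and $\mathcal A^t>0$. Its characteristic speeds at $y=0$ are $0$, $\pm\frac12$ and $\pm1$. We take $\delta_0$ so small that they never exceed $2$.

\subsection{Existence, Uniqueness and Continuation}

We use two standard facts about systems of the form (\ref{SH}). First, smooth data have a unique local smooth solution, which depends continuously on the data and propagates at finite speed. It can be continued while an $H^s$ norm with $s\geq3$ stays bounded and $y$ stays in a compact subset of the ball \cite{Kato,Majda}. Second, a smooth solution with analytic data is analytic for as long as it exists \cite{AM}.

Every solution of (\ref{field}) solves (\ref{SH}), and $U|_{t=0}$ is determined by $(\gamma,K)$. This proves uniqueness and finite speed of propagation.

For existence, take first analytic admissible data. The evolution equations of Section \ref{sec2} determine a formal power series in $t$. By Borel's lemma, there are smooth fields with these data that satisfy (\ref{field}) to infinite order at $t=0$. The derivation above shows that their vector $U$ satisfies (\ref{SH}) to infinite order. It therefore has the same Taylor series as the true solution of (\ref{SH}) with the same initial value. Now build a metric and a multiplier from the components $y$ and $\lambda$ of the true solution. The errors in (\ref{field}), and in the relations defining the other components of $U$, are analytic and vanish to infinite order at $t=0$. Hence they vanish identically.

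Smooth admissible data are limits of trigonometric polynomials, and these are admissible because admissibility is an open condition. The same relations then hold for smooth data by continuous dependence.

The continuation criterion can be improved because $\mathcal A^\mu$ depends only on $y$. In the $H^s$ energy estimate, the commutator terms have the form $\partial^i\mathcal G(U)\,\partial^jU$ with $i+j\leq s$, since $\partial y\simeq0$. The Gagliardo--Nirenberg--Moser inequalities \cite{Majda} bound their $L^2$ norms, and $\|\mathcal F(U)\|_{H^s}$, by $C(\sup|U|)\|U\|_{H^s}$. A bound on $\sup|U|$ thus controls every Sobolev norm on finite time intervals. We have proved the following.

\medskip
\noindent\emph{Every admissible pair $(\gamma,K)$ has a unique maximal smooth development with $|y|<\delta_0$, defined for $0\leq t<t_{\max}$. It depends continuously on the data in $C^\infty$, and disturbances travel at coordinate speed at most $2$. If $t_{\max}<\infty$ and $|y|\leq\delta_0/2$ throughout, then $\partial_\mu y$ or the Riemann tensor is unbounded as $t\to t_{\max}$.}
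\medskip

The twelve functions $(\gamma,K)$ are free. The nonlinear theory therefore has six degrees of freedom, corresponding to the five graviton polarizations and the mimetic mode.

\section{Plane-Symmetric Spacetimes}
\label{sec4}

\subsection{Equations of Motion}

By uniqueness on the covering space, symmetries of the data are preserved. We consider
\begin{equation*}
ds^2=dt^2-e^{2a}(dx+n\,dt)^2-e^{2b}\left((dx^2)^2+(dx^3)^2\right),
\end{equation*}
where $a,b,n$ depend on $t$ and $x=x^1$. A prime denotes $\partial_x$. The frame derivatives $D_0=\partial_t-n\partial_x$ and $D_1=e^{-a}\partial_x$ define
\begin{equation*}
p=D_0a-n',\qquad q=D_0b,\qquad \beta=D_1b,\qquad r=D_1\beta ,
\end{equation*}
and they obey
\begin{equation}
D_1D_0=(D_0+p)D_1 .
\label{comm}
\end{equation}
The eigenvalues of $K^i_j$ are $(p,q,q)$, and ${}^{(3)}\!R=-4r-6\beta^2$. Up to a total derivative, (\ref{ADM}) becomes
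\begin{equation}
\mathcal L=e^{a+2b}\left(-2pq-q^2+\beta^2+W(a,b,n)\right).
\label{Lplane}
\end{equation}

With $h_1=1-e^{-2a}+n^2$ and $h_2=1-e^{-2b}$, the traces are
\begin{equation*}
[\bar h]=-h_1-2h_2,\qquad [\bar h^2]=h_1^2+2h_2^2-2n^2,\qquad [\bar h^3]=-h_1^3-2h_2^3+3n^2h_1 .
\end{equation*}
The potential is even in $n$. Denoting its partial derivatives by subscripts, we have
\begin{equation}
\begin{aligned}
W&=-a^2+4ab+n^2+\text{higher orders},\\
\tfrac12W_{nn}\big|_{n=0}&=1+(3c-1)a+2b+2c_1(a+2b)+O(a^2+b^2).
\end{aligned}
\label{Wexp}
\end{equation}

Let
\begin{equation*}
J=\tfrac12e^{-a}W_n,\quad \Pi=\tfrac12(W+W_a),\quad \Delta=W_a-\tfrac12W_b,\quad
\Phi=\tfrac12\left(\beta^2+q^2+W_a-W_b-W\right).
\end{equation*}
Varying (\ref{Lplane}) with respect to $n$, $a$ and $b$, and using the second equation to simplify the third, we get
\begin{align}
D_1q&=(p-q)\beta+J,\label{eqn}\\
D_0q&=\tfrac12(\beta^2-3q^2)-\Pi,\label{eqa}\\
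D_0p+p^2&=r-pq+\Phi .\label{eqb}
\end{align}
Together with (\ref{comm}), these imply $D_0\beta=J-q\beta$ and $D_0(p-q)=r-(p+2q)(p-q)+\Delta$. Applying $D_0+p$ to (\ref{eqn}) then gives the $\phi^1$ equation,
\begin{equation}
D_0J+D_1\Pi+2(p+q)J+\Delta\beta=0 .
\label{eqJ}
\end{equation}
Up to signs, the nonzero frame components of the Riemann tensor are $D_0p+p^2$, $D_0q+q^2$, $pq-r-\beta^2$, $q^2-\beta^2$ and $J$. In particular,
\begin{equation}
G_{\mu\nu}u^\mu u^\nu=-2(r-pq)+q^2-3\beta^2 .
\label{Guu}
\end{equation}

\subsection{Separating the Graviton from the Mimetic Mode}

Only $p$ and $r$ will diverge at the singularity. The quantities that will remain bounded are
\begin{equation*}
z=(a,b,n,q,\beta),\qquad v=D_0a,\qquad w=D_0n .
\end{equation*}
Note that $n'=v-p$. Since $\Pi_a=-1$ in the vacuum, we can solve (\ref{eqJ}) for $D_1a$:
\begin{equation}
D_1a=f_1w+f_2v+f_3p+f_4 ,
\label{D1a}
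\end{equation}
where
\begin{equation*}
(f_1,f_2,f_3,f_4)=-\frac{1}{\Pi_a}\Big(J_n,\;\; J_a+e^{-a}\Pi_n,\;\; 2J-e^{-a}\Pi_n,\;\; (J_b+2J)q+(\Pi_b+\Delta)\beta\Big).
\end{equation*}
These are analytic functions of $z$. We have $f_1(0)=1$, while $f_2,f_3,f_4$ vanish when $n=\beta=0$. It follows that $D_0z$ is a function of $(z,v,w)$ alone, and that $D_1z$ is affine in $(p,r)$ with coefficients depending on $(z,v,w)$.

Applying (\ref{comm}) to $n$ and to $a$, and using (\ref{eqb}), we find a wave system for $(v,w)$:
\begin{align}
D_0v-w'&=-v^2-qv+\Phi+(2v+q)n'+e^{-a}\beta',\label{wave1}\\
f_1D_0w+f_2D_0v-D_1v&=-\Xi ,\label{wave2}
\end{align}
where
\begin{equation*}
\Xi=w(D_0+p)f_1+v(D_0+p)f_2+pD_0f_3+f_3(r-pq+\Phi)+(D_0+p)f_4 .
\end{equation*}
The function $\Xi(z,v,w,p,r)$ is affine in $(p,r)$, and it vanishes when $n=\beta=w=0$.

For $p$ and $r$ we follow the mimetic flow. Let $x(t,\xi)$ solve $\dot x=-n(t,x)$, with $x(0,\xi)$ an increasing diffeomorphism. The curves of constant $\xi$ are timelike geodesics with proper time $t$. Define
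\begin{equation*}
A=e^a\partial_\xi x,\qquad P=Ap,\qquad Q=Ar,\qquad \Psi=(A,P,Q).
\end{equation*}
Then $\partial_\xi=AD_1$, and $A>0$ for as long as the solution is smooth. At fixed $\xi$,
\begin{equation}
\dot A=P,\qquad \dot P=Q-qP+\Phi A,\qquad \dot Q=A\,D_1(J-q\beta).
\label{APQ}
\end{equation}
Because $D_1z$ is affine in $(p,r)$, this is a \emph{linear} system,
\begin{equation}
\dot\Psi=\mathbb M(z,v,w)\,\Psi ,
\label{linsys}
\end{equation}
with an analytic matrix $\mathbb M$. No approximation has been made.

\section{Parametric Resonance of Mimetic Matter}
\label{sec5}

\subsection{An Oscillating Graviton Background}

Homogeneous solutions have $n=\beta=r=w=0$ and $v=p$. They are described by $H=(a,b,p,q)$, which obeys
\begin{equation}
\dot a=p,\qquad \dot b=q,\qquad \dot p=-p^2-pq+\Phi,\qquad \dot q=-\tfrac32q^2-\Pi .
\label{hom}
\end{equation}
Setting $a=\psi+2\sigma$ and $b=\psi-\sigma$, we have $W=3\psi^2-12\sigma^2+\dots$ and
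\begin{equation}
\ddot\psi+\tfrac32(\dot\psi^2+\dot\sigma^2)=-\tfrac12W-\tfrac16W_\psi,\qquad
\ddot\sigma+3\dot\psi\dot\sigma=\tfrac16W_\sigma .
\label{psisigma}
\end{equation}
This is an analytic Hamiltonian system with linear frequencies $1$ and $2$. Lyapunov's center theorem \cite{SM} states that a normal mode continues to an analytic family of periodic orbits if no other frequency is an integer multiple of its own. It applies to the mode $\sigma$. For small $\alpha>0$, it gives an exact solution $H_*(t)$ of period $T$ with
\begin{equation}
\sigma_*=\alpha\cos2t+O(\alpha^2),\qquad \psi_*=O(\alpha^2),\qquad T=\pi+O(\alpha^2),
\label{background}
\end{equation}
on $0\leq t\leq T$. The period has no term of order $\alpha$, because the quadratic terms evaluated on the linear solution contain only the frequencies $0$ and $4$. A star will always denote evaluation on this background.

For a linear system with matrix $L_0+\alpha L_1(t)+O(\alpha^2)$, the monodromy over one period is
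\begin{equation}
e^{\pi L_0}\left(1+\alpha\int_0^\pi e^{-tL_0}L_1(t)e^{tL_0}dt\right)+O(\alpha^2).
\label{mono}
\end{equation}
We apply this first to the linearization of (\ref{psisigma}) about $H_*$. Here $e^{\pi L_0}$ equals $-1$ on the $\psi$ block and $+1$ on the $\sigma$ block.

Both diagonal blocks of the integral vanish. For the $\psi$ block, rotational invariance gives $W_\sigma(\psi,0)=0$, so the $\psi$ equation has no quadratic term mixing $\psi$ with $\sigma$. For the $\sigma$ block, the integrand contains only the frequencies $2$ and $6$. The off-diagonal blocks connect the distinct eigenvalues $\pm1$, and they are removed to order $\alpha$ by a conjugation. All multipliers therefore have modulus $1+O(\alpha^2)$, and homogeneous perturbations grow at most at a rate $O(\alpha^2)$.

\subsection{The Growth Rate}

We now evaluate the matrix in (\ref{linsys}) on the background, $\mathbb M_*=\mathbb M(z_*,p_*,0)$. The system $\dot\Psi=\mathbb M_*\Psi$ has the periodic solution $\Psi_*=e^{a_*}(1,p_*,0)$. In terms of $S=P-p_*A$, it reads
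\begin{equation*}
\frac{d}{dt}\left(e^{-a_*}A\right)=e^{-a_*}S,\qquad \dot S=Q-(p_*+q_*)S,\qquad
\dot Q=-\tfrac12\left(e^{-2a}W_{nn}\right)_*S-q_*Q .
\end{equation*}
For $\tilde S=e^{a_*+b_*}S$ and $\tilde Q=e^{b_*}Q$, equations (\ref{Wexp}) and (\ref{background}) give
\begin{equation}
\begin{aligned}
\dot{\tilde S}&=e^{a_*}\tilde Q=\left(1+2\sigma_*+O(\alpha^2)\right)\tilde Q,\\
\dot{\tilde Q}&=-\tfrac12\left(e^{-3a}W_{nn}\right)_*\tilde S=-\left(1+(6c-10)\sigma_*+O(\alpha^2)\right)\tilde S .
\end{aligned}
\label{Hill}
\end{equation}
With $\zeta=\tilde S+i\tilde Q$, this is, to first order in $\alpha$,
\begin{equation*}
\dot\zeta=-i\zeta-i(3c-4)\sigma_*\zeta+3i(2-c)\sigma_*\bar\zeta .
\end{equation*}
By (\ref{mono}), the monodromy is $\zeta\mapsto-\left(\zeta+\frac{3\pi}{2}(2-c)\alpha\,i\bar\zeta\right)$ up to $O(\alpha^2)$. The real-linear map $\zeta\mapsto i\bar\zeta$ has eigenvalues $\pm1$, and the flow of (\ref{Hill}) preserves area. For $c\neq2$ and small $\alpha$, the three multipliers of $\mathbb M_*$ are therefore $1$ and $-e^{\pm\nu T}$, where
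\begin{equation}
\nu=\tfrac32\,|2-c|\,\alpha+O(\alpha^2).
\label{rate}
\end{equation}
For the original action, with the mass restored, $\nu=\frac32m\alpha$ to leading order.

We assume $c\neq2$ from now on. For $t\geq s$, the propagator of $\mathbb M_*$ is bounded by $Ce^{\nu(t-s)}$, since its multipliers are simple. For small $\alpha$, the propagator of homogeneous perturbations is bounded by $Ce^{\nu(t-s)/2}$.

The growing solution has the form $e^{\nu t}\Theta(t)$, with $\Theta(t+T)=-\Theta(t)$. At $\alpha=0$ the system is $\dot A=P$, $\dot P=Q$, $\dot Q=-P$. Its monodromy is $+1$ on $(1,0,0)$ and $-1$ on the plane $A+Q=0$. A unit eigenvector with eigenvalue $-1+O(\alpha)$ lies within $O(\alpha)$ of this plane. We can thus normalize $\Theta$ so that, for some $t_0$,
\begin{equation}
\Theta(t)=\big(\cos(t-t_0),\,-\sin(t-t_0),\,-\cos(t-t_0)\big)+O(\alpha),\qquad 0\leq t\leq2T .
\label{Theta}
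\end{equation}

\section{Formation of a Curvature Singularity}
\label{sec6}

If $\mathbb M$ stayed equal to $\mathbb M_*$, the growing solution would drive $A$ to zero. We now show that, for short waves, the back-reaction on $\mathbb M$ is too small to prevent this. Fix a small $\alpha$, and choose a wave number $k$ and an amplitude $\varepsilon$ with
\begin{equation}
k\geq k_0(\alpha),\qquad e^{-k^{1/4}}\leq\varepsilon\leq k^{-1},
\label{range}
\end{equation}
where $k_0$ is sufficiently large. We write
\begin{equation*}
\ell=1/k,\qquad \mathcal E(t)=\varepsilon e^{\nu t},
\end{equation*}
and define $t_1$ by $\mathcal E(t_1)=3$. Then $t_1\leq C\ell^{-1/4}$. Constants in this section may depend on $W$ and $\alpha$, but never on $k$, $\varepsilon$ or $t$. Those in the symbols $O(\alpha)$ and $O(\alpha^2)$ depend only on $W$.

\subsection{Initial Data}

With the background and $\Theta$ evaluated at $t=0$, let $S_0=e^{-a_*}(\Theta_2-p_*\Theta_1)$ and $Q_0=e^{-a_*}\Theta_3$. We prescribe
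\begin{equation}
\begin{aligned}
a&=a_*,& b&=b_*-\varepsilon\ell^2e^{2a_*}Q_0\cos kx,\\
p&=p_*+\varepsilon S_0\cos kx,\qquad& q&=q_*+(p_*-q_*)(b-b_*)+\tfrac12(W_{nn})_*\,\varepsilon\ell^2S_0\cos kx .
\end{aligned}
\label{data}
\end{equation}
Then $r=\varepsilon Q_0\cos kx$, and (\ref{eqn}) gives
\begin{equation*}
n=-\varepsilon\ell S_0\sin kx+O(\varepsilon^2\ell),\qquad n'=-\varepsilon S_0\cos kx+O(\varepsilon^2).
\end{equation*}
The data are admissible, and $v=p+n'=p_*+O(\varepsilon^2)$. Equation (\ref{D1a}) with $D_1a=0$ gives $w=O(\varepsilon\ell)$. We label the flow lines by $x(0,\xi)=\xi+\varepsilon\ell e^{-a_*}\Theta_1\sin k\xi$. Since $\varepsilon\leq\ell$, at $t=0$ we have
\begin{equation}
\Psi=\Psi_*+\varepsilon\Theta\cos k\xi+O(\varepsilon\ell),\qquad |z-z_*|+\omega=O(\varepsilon\ell),
\label{initial}
\end{equation}
where
\begin{equation*}
\omega=|v-p_*|+|w| .
\end{equation*}

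The solution has period $2\pi\ell$ in $x$ and is symmetric under $x\to-x$. Hence $n=\beta=0$ at all multiples of $2\pi\ell$. The increasing map $\xi\mapsto x(t,\xi)$ fixes these points, so
\begin{equation}
|x(t,\xi)-\xi|\leq2\pi\ell .
\label{xxi}
\end{equation}

Let $\langle\cdot\rangle$ be the mean over a period in $\xi$. We define the homogeneous part $\hat H=(\hat a,\hat b,\hat p,\hat q)$ of the solution by
\begin{equation*}
\hat a=\ln\langle A\rangle,\qquad \hat b=b(t,0),\qquad \hat p=\langle P\rangle/\langle A\rangle,\qquad \hat q=q(t,0).
\end{equation*}
Initially $\hat H-H_*=O(\varepsilon\ell)$. We argue by continuity. Suppose that, on an interval $[0,\tau]$ with $\tau<\min(t_1,t_{\max})$,
\begin{equation}
\sup_x\big(|z-z_*|+\omega\big)+|\hat H-H_*|\leq\ell^{1/2}\mathcal E(t).
\label{boot}
\end{equation}
This is true for small $\tau$. In the next two subsections we show that the right side can then be replaced by $C\ell\mathcal E(t)$, with $C$ independent of $\tau$.

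\subsection{The Mimetic Mode and the Metric}

Let $\delta\Psi=\Psi-\Psi_*-\mathcal E\Theta\cos k\xi$. By (\ref{boot}), $|\mathbb M-\mathbb M_*|\leq C\ell^{1/2}\mathcal E$. Duhamel's formula for (\ref{linsys}) and (\ref{initial}) give
\begin{equation*}
|\delta\Psi(t)|\leq C\mathcal E(t)\left(\ell+\ell^{1/2}\int_0^t|\Psi|\,ds\right).
\end{equation*}
We have $|\Psi|\leq C+3|\delta\Psi|/\mathcal E$ and $\ell^{1/2}t_1\leq C\ell^{1/4}$. Gronwall's inequality yields
\begin{equation}
\left|\Psi-\Psi_*-\mathcal E\,\Theta\cos k\xi\right|\leq C\ell^{1/4}\mathcal E .
\label{Psiest}
\end{equation}
In particular, $\Psi$ is bounded, and
\begin{equation}
\rho\equiv|p-p_*|+|r|=\frac{|P-p_*A|+|Q|}{A}\leq\frac{C\mathcal E}{A}.
\label{rho}
\end{equation}

Next, $\partial_\xi z=AD_1z$ is an analytic function of $(z,v,w,\Psi)$, with no factor $1/A$. It vanishes on the background, so $|\partial_\xi z|\leq C\mathcal E$. Since $\langle A\rangle$ is the mean of $e^a$ over $x$, the number $\hat a$ lies between the extreme values of $a$. Integrating over one period, we find
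\begin{equation}
|z-\hat z|\leq C\ell\mathcal E,\qquad \hat z=(\hat a,\hat b,0,\hat q,0).
\label{osc}
\end{equation}

The relations $\dot{\hat a}=\hat p$ and $\dot{\hat b}=\hat q$ are exact. We evaluate (\ref{eqa}) at $x=0$, and average the second equation in (\ref{APQ}) using $\langle Q\rangle=\langle\partial_\xi\beta\rangle=0$. With (\ref{osc}), this gives
\begin{equation*}
\dot{\hat q}=-\tfrac32\hat q^2-\Pi(\hat z)+O(\ell\mathcal E),\qquad
\dot{\hat p}=-\hat p^2-\hat p\hat q+\Phi(\hat z)+O(\ell\mathcal E).
\end{equation*}
So $\hat H$ satisfies (\ref{hom}) up to $O(\ell\mathcal E)$. By (\ref{boot}), $|\hat H-H_*|^2\leq3\ell\mathcal E$. The difference $\hat H-H_*$ therefore satisfies the linearized homogeneous system with a source $O(\ell\mathcal E)$. The propagator of that system is bounded by $Ce^{\nu(t-s)/2}$, and we conclude that
\begin{equation}
|\hat H-H_*|+|z-z_*|\leq C\ell\mathcal E .
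\label{zest}
\end{equation}

\subsection{The Graviton Waves}

It remains to estimate $\omega$ without using any lower bound on $A$. We denote by $\mathcal R$ any term that satisfies
\begin{equation*}
|\mathcal R|\leq C\big(\ell\mathcal E+\rho\,(\omega+\ell\mathcal E)\big).
\end{equation*}
By (\ref{boot}), terms of order $\omega^2$ are of this type.

Put $\delta v=v-p_*$, $\mu_1=2p_*+q_*$ and $\mu_2=(\partial_w\Xi/f_1)_*$. We subtract the background equation from (\ref{wave1}), using (\ref{zest}) and $|n'|+|\beta'|\leq C(\omega+\rho)$. In (\ref{wave2}), we use $f_2=O(\ell\mathcal E)$ and the fact that $\Xi$ is affine in $(p,r)$ and vanishes for $n=\beta=w=0$. The result is
\begin{align*}
D_0\delta v-w'&=-\mu_1\delta v+\mu_1n'+e^{-a_*}\beta'+\mathcal R,\\
f_1D_0w+f_2D_0\delta v-D_1\delta v&=-f_1\mu_2w+\mathcal R .
\end{align*}
The terms with $n'$ and $\beta'$ are large, but they are derivatives of small quantities. We absorb them by setting
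\begin{equation*}
V_1=\delta v+\kappa(t)(a-a_*),\qquad V_2=w+\mu_1n+e^{-a_*}\beta ,
\end{equation*}
with a periodic function $\kappa$ to be chosen. These differ from $\delta v$ and $w$ by $O(\ell\mathcal E)$. We have $D_0(a-a_*)=\delta v$, $D_0n=w$ and $D_0\beta=\mathcal R$, while (\ref{D1a}) gives $D_1a=f_1w+\mathcal R$. Hence
\begin{equation}
\begin{aligned}
D_0V_1-V_2'&=(\kappa-\mu_1)V_1+\mathcal R,\\
D_0V_2+\frac{f_2}{f_1}V_2'-\frac{e^{-a}}{f_1}V_1'&=(\mu_1-\mu_2-\kappa)V_2+\mathcal R .
\end{aligned}
\label{Vsys}
\end{equation}

Let $s_\pm(z)$ be the roots of $f_1s^2-f_2s-e^{-a}=0$. They are close to $\pm1$ and take opposite values $\pm s_*$ on the background. The expressions for $D_0z$ and $D_1z$ show that
\begin{equation*}
(D_0+s_\mp\partial_x)s_\pm=\pm\dot s_*+O(\omega+\rho+\ell\mathcal E).
\end{equation*}
The combinations $Z_\pm=V_2+s_\pm V_1$ therefore obey
\begin{equation*}
(D_0+s_\mp\partial_x)Z_\pm=(\mu_1-\mu_2-\kappa)V_2+\left(\kappa-\mu_1+\frac{\dot s_*}{s_*}\right)s_\pm V_1+\mathcal R .
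\end{equation*}
The choice $\kappa=\mu_1-\frac12(\mu_2+\dot s_*/s_*)$ makes the two coefficients equal:
\begin{equation}
(D_0+s_\mp\partial_x)Z_\pm=\Lambda(t)Z_\pm+\mathcal R,\qquad \Lambda=\frac12\left(\frac{\dot s_*}{s_*}-\mu_2\right).
\label{Z}
\end{equation}

On the background, $\partial_w\Xi=\dot f_1+p\,(f_1+\partial_nf_2+\partial_nf_3)+\partial_nf_4$. Each term is proportional to $p_*$ or $q_*$, and the same holds for $\dot s_*$. So $\Lambda$ is an analytic function of $H_*$ that vanishes in the vacuum. By (\ref{background}), its mean over a period is $O(\alpha^2)$. For small $\alpha$, it follows that $\exp\int_s^t\Lambda\leq Ce^{\nu(t-s)/2}$.

Define the nondecreasing function
\begin{equation*}
\mathcal N(t)=1+\sup_{s\leq t}\,\sup_x\frac{\omega(s,x)}{\ell\mathcal E(s)} .
\end{equation*}
Integrating (\ref{Z}) and using (\ref{initial}) and (\ref{rho}), we get
\begin{equation}
\mathcal N(t)\leq C+C\sup\int_0^t\frac{\mathcal E\,\mathcal N}{A}\,ds ,
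\label{Nineq}
\end{equation}
where the supremum is over the characteristics of both families.

The factor $1/A$ is harmless, because the waves cross the compressed layers quickly. Along a characteristic, $d\xi/dt=s_\mp e^a/A$ has a fixed sign, while $dx/dt=s_\mp-n$ is bounded. By (\ref{xxi}),
\begin{equation}
\int_{\tau_1}^{\tau_2}\frac{ds}{A}\leq C\,|\xi(\tau_2)-\xi(\tau_1)|\leq C(\tau_2-\tau_1+\ell).
\label{crossing}
\end{equation}
Divide $[0,t]$ into intervals of length $\ell$, starting from $t$; the earliest may be shorter. On each of them, bound the nondecreasing function $\mathcal E\mathcal N$ by its value at the right end, and apply (\ref{crossing}). Except for the interval ending at $t$, that value is at most the mean of $\mathcal E\mathcal N$ over the next interval. Thus (\ref{Nineq}) gives
\begin{equation*}
\mathcal N(t)\leq C+C\int_0^t\mathcal E\mathcal N\,ds+C\ell\,\mathcal N(t).
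\end{equation*}
For small $\ell$, the last term is absorbed on the left. Since $\int_0^{t_1}\mathcal E\,ds\leq3/\nu$, Gronwall's inequality gives $\mathcal N\leq C$, that is,
\begin{equation}
\omega\leq C\ell\mathcal E .
\label{omegaest}
\end{equation}

For large $k_0$, the estimates (\ref{zest}) and (\ref{omegaest}) strictly improve (\ref{boot}). By continuity, (\ref{Psiest}), (\ref{zest}) and (\ref{omegaest}) hold for all $t<\min(t_1,t_{\max})$.

\subsection{The Singularity}

Suppose that $t_{\max}>t_1$. For small $\alpha$, we have $\mathcal E\geq2$ on $[t_1-2T,t_1)$. By (\ref{Theta}), $\Theta_1=-1+O(\alpha)$ at some time in this interval. At that time and at $\xi=0$, (\ref{Psiest}) gives
\begin{equation*}
A\leq-1+O(\alpha)+C\ell^{1/4}<0,
\end{equation*}
which is impossible for a smooth solution. Hence $t_{\max}\leq t_1$.

Since $\dot\Psi$ is uniformly bounded, $\Psi$ extends continuously to $t=t_{\max}$. If $A(t_{\max},\xi)$ were positive for every $\xi$, then $p$ and $r$ would be bounded, as are $z$, $v$ and $w$. The first derivatives of the metric and the Riemann tensor would then be bounded too. As $|y|=O(\alpha)\leq\delta_0/2$, this contradicts the continuation criterion of Section \ref{sec3}. So $A(t_{\max},\xi_0)=0$ for some $\xi_0$. By (\ref{Psiest}) and (\ref{Theta}), this requires $\mathcal E(t_{\max})\geq\frac12$.

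The same two formulas give $A+Q=1+O(\alpha)+O(\ell^{1/4})$ and $|P|\leq4$, while $q=O(\alpha)$. Along the geodesic $\xi=\xi_0$ we thus have $Q-qP\geq\frac12$ near $t_{\max}$. Equation (\ref{Guu}) becomes
\begin{equation*}
G_{\mu\nu}u^\mu u^\nu=-\frac{2(Q-qP)}{A}+q^2-3\beta^2\longrightarrow-\infty .
\end{equation*}
The tensor $T_{\mu\nu}$ depends only on $y$ and stays bounded. By (\ref{field}), $\lambda\to-\infty$, and $R=-2\lambda-T^\mu_\mu$ diverges. We have arrived at our main result.

\medskip
\noindent\emph{Let $W$ be any potential (\ref{potential}) with $c\neq2$. There is $\alpha_0>0$ such that, for each $0<\alpha<\alpha_0$, there is $k_0$ with the following property. For all $k$ and $\varepsilon$ in the range (\ref{range}), the development of the data (\ref{data}) ends at a finite time satisfying
\begin{equation*}
\frac1\nu\ln\frac{1}{2\varepsilon}\leq t_{\max}\leq\frac1\nu\ln\frac3\varepsilon ,
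\end{equation*}
with $\nu$ given by (\ref{rate}). The Ricci scalar diverges at proper time $t_{\max}$ along a geodesic of the mimetic flow, while $\bar h^{AB}=O(\alpha)$ throughout.}

\subsection{Instability of Minkowski Space}

On a given torus, let $k$ tend to infinity through the allowed wave numbers, with $\varepsilon=e^{-k^{1/4}}$. The data (\ref{data}) then converge with all derivatives to those of $H_*$. These in turn converge to the vacuum data as $\alpha\to0$. A diagonal sequence gives the following statement.

\medskip
\noindent\emph{For $c\neq2$, on every rectangular torus, there are smooth data converging in $C^\infty$ to those of flat space, each of which develops a curvature singularity in finite time.}
\medskip

The torus is not essential. On $\mathbb R^3$, multiply $\gamma_{ij}-\delta_{ij}$ and $K_{ij}$ by a cutoff that equals one on a ball of radius $L>2t_{\max}+1$ and falls to zero over a unit distance. The resulting data are admissible, since (\ref{shift}) only determines the shift. They are exactly Minkowskian outside a compact set, and they can be made arbitrarily small in the supremum norm of any finite number of derivatives. By finite speed of propagation, their development in the cone $|\mathbf x|\leq L-2t$ is the solution constructed above. This cone contains a singular geodesic, so the solution cannot remain smooth and close to the vacuum beyond $t_{\max}$.

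Continuous dependence also gives a statement without symmetry. On the torus, for any prescribed bound, every $C^\infty$ neighborhood of the vacuum contains a nonempty open set of data for which $|R|$ eventually exceeds that bound.

\section{Conclusion}
\label{sec7}

We have shown that mimetic massive gravity has a well-posed initial value problem near its vacuum, and that this vacuum is nonlinearly unstable. The mass term turns mimetic dust into an oscillator of frequency $m/2$ at all wavelengths. A graviton oscillation of arbitrarily small amplitude then amplifies short mimetic waves until their flow lines meet. The proof does not use the sign of the mimetic energy, so it is unaffected by how that sign is interpreted. Quartic and higher terms in the potential cannot remove the instability, because the rate (\ref{rate}) is fixed at cubic order and $\bar h^{AB}$ never becomes large. The theory therefore avoids the linear instabilities of the $f(\Box\phi)$ models around flat space, but it does not provide the stable vacuum that was hoped for.

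Some questions remain. At $c=2$ the leading resonance cancels, and we have proved neither stability nor instability there; within the class (\ref{potential}), this value is a necessary condition for a stable vacuum. The divergence of the curvature is proved for data that are plane symmetric in the relevant region, while for open sets of data we obtain only arbitrarily large curvature. The singularity is of the shell-crossing type, and we have not excluded a continuation as a weak solution. Finally, our analysis is classical, and we have not compared $k_0(\alpha)$ with the strong coupling scale of the quantum theory.

\end{document}
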